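# Exact compression laws for thin Bose-Einstein condensates with laser-induced dipole-dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cigar-shaped condensate illuminated by a laser polarized along its axis is treated without a variational ansatz. We prove that, for a cloud much thinner than the wavelength, the three-dimensional Gross-Pitaevskii problem reduces to a local one-dimensional problem. Its solution gives asymptotically exact self-trapping thresholds and density profiles. In the radial Thomas-Fermi regime the cloud self-traps abruptly, at a length of 1.365 wavelengths. At the onset of collapse it becomes a needle exactly one wavelength long.

---

Off-resonant light induces dipoles in atoms. The retarded forces between these dipoles offer a way of shaping a Bose-Einstein condensate that complements magnetic tuning of the scattering length [1]. They have been predicted to mimic gravity [2], to bind a condensate into a pencil along the beam [3], and to produce rotons [4]. Their mechanical effect on an ultracold gas has been observed [5].

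Giovanazzi, O'Dell and Kurizki [6] proposed isolating these forces by illuminating a cigar from the side, with the polarization along its axis. By minimizing a Gaussian ansatz numerically for two traps, they found axial compression, self-trapping above a scaled intensity $\mathcal I\approx1.1$, and collapse at $\mathcal I=3/2$. Later work evaluated the axial interaction for a fixed Gaussian cross-section [4] and computed ground states for an azimuthally averaged potential [7]. Dimensional reductions are also known for static dipoles [8], where no wavelength sets the size. To our knowledge, neither the threshold nor the shape of the true self-trapped ground state has been derived. Our aim is to obtain both for thin clouds, with matching upper and lower bounds on the full three-dimensional energy.

Let the light have intensity $\mathrm I$ and wavenumber $q=2\pi/\lambda$, propagate along $y$, and be polarized along $z$. Write $\mathbf r=(\mathbf X,z)$ with $\mathbf X=(x,y)$. Atoms of polarizability $\alpha$ interact through [6,9]

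$$
U=\frac{\mathrm I\alpha^2}{4\pi c\varepsilon_0^2}V_{zz}\cos qy,\qquad
V_{zz}=\frac{(1-3z^2/r^2)(\cos qr+qr\sin qr)-q^2X^2\cos qr}{r^3}. \tag{1}
$$

There are $N$ atoms of mass $m$ and scattering length $a>0$, in a radial harmonic trap of oscillator length $l_r$. The case of no trap, $l_r=\infty$, is allowed, and a weak axial trap will be added later. The control parameters are

$$
\mathcal I=\frac{\mathrm I\alpha^2m}{8\pi\varepsilon_0^2c\hbar^2a},\quad
\epsilon=1-\frac{2\mathcal I}{3},\quad
h=\frac1{4\pi Naq},\quad \ell=ql_r,\quad \Omega^2=\frac h{\ell^4}. \tag{2}
$$

We assume $h\le1$ and $0\le\mathcal I\le3/2$. Lengths are measured in units of $1/q$, and energies in units of $2\pi\hbar^2aN^2q^3/m$ from the radial zero-point level. The order parameter $\psi$ has unit norm, $\rho=|\psi|^2$, and $n(z)=\int\rho\,d^2X$ is the axial density. Below, $\|\cdot\|$ is the $L^2$ norm and $C,c$ are positive numerical constants.

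The mean-field energy of Ref. [6], with the kinetic term retained, is

$$
H=h\|\partial_z\psi\|^2+H_r+2\mathcal I\,\Phi, \tag{3}
$$

$$
H_r=\int\Big[h|\nabla_\perp\psi|^2+\Big(\Omega^2X^2-\frac{2h}{\ell^2}\Big)\rho+\epsilon\rho^2\Big]d^3r\ \ge0, \tag{4}
$$

$$
\Phi=\big\langle(k_z^2-1)\tilde K\big\rangle,\qquad
\tilde K=\frac12\sum_\pm \mathrm{P.V.}\,\frac1{k^2\pm2k_y}. \tag{5}
$$

Here $\langle M\rangle=(2\pi)^{-3}\int M|\tilde\rho|^2d^3k$ with $\tilde\rho=\int e^{-i\mathbf k\cdot\mathbf r}\rho\,d^3r$, and $\tilde K$ is the transform of $K=\cos r\cos y/4\pi r$. The contact part of the dipolar energy is included in $\epsilon$.

Let $D=\inf H$ over all normalized states. We call the condensate *self-trapped* if $D<0$. Since $H$ is affine in $\mathcal I$ and positive at $\mathcal I=0$, the intensities at which this happens, if any, form an interval $\mathcal I_c<\mathcal I\le3/2$.

The radial energy is governed by the planar Gross-Pitaevskii problem

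$$
f(s)=\min_{\|u\|=1}\int\big(|\nabla u|^2+X^2u^2+su^4\big)d^2X-2. \tag{6}
$$

The minimum is attained, with $f\simeq s/2\pi$ as $s\to0$ and $f\simeq\frac43\sqrt{s/\pi}$ as $s\to\infty$ [10]. Hence $f$ is bounded above and below by constant multiples of $\min(s,\sqrt s)$. It is increasing and concave, being a minimum of increasing affine functions. Also $sf(s)$ is convex, because the energy is a convex functional of the density. Define

$$
w^2=\epsilon+\min(h,\ell^2),\quad \Lambda=\ln\frac1{w^2},\quad b=\frac{3\Lambda}{4\pi},\quad
\phi(n)=\frac{h}{b\ell^2}f\Big(\frac{\epsilon n}{h}\Big). \tag{7}
$$

The thin limit is $w\to0$. Minimizing in each plane of constant $z$ gives

$$
H_r\ge b\int n\,\phi(n)\,dz. \tag{8}
$$

The one-dimensional functional that will emerge is

$$
G_\phi[n]=A[n]+\int n\phi(n)\,dz,\qquad A[n]=\int(n'^2-n^2)\,dz. \tag{9}
$$

We denote its infimum over $n\ge0$ with $\int n\le1$ by $g(\phi)$. The form of $A$ is suggested by the small-width expansion of the kernels in Refs. [4,6]. In the quasi-one-dimensional regime $\epsilon\ll h$ and the radial Thomas-Fermi regime $\epsilon\gg h$, respectively, $\phi$ becomes

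$$
\phi=\delta n,\quad \delta=\frac{2\epsilon}{3\Lambda\ell^2};\qquad\qquad
\phi=\kappa\sqrt n,\quad \kappa=\frac{16\sqrt\pi}{9}\frac{\Omega\sqrt\epsilon}{\Lambda}. \tag{10}
$$

With $\phi_1=(1-\Lambda^{-1/2})\phi$, we shall prove the following.

**(a)** As $w\to0$, $D/b-g(\phi)\to0$ uniformly in all the parameters. If $\Omega w<1$, then more precisely $D=-b/2\pi+O(1)$.

**(b)** If $w$ is below a numerical constant and $g(\phi_1)=0$, then $D=0$ exactly.

**(c)** Suppose that $w\to0$ and that $\phi$ tends uniformly on $[0,1]$ to a function $\phi_*$ of either form (10), with $g(\phi_*)<0$. Then $G_{\phi_*}$ has a minimizer $n_*$, unique up to translation. For any states with $H=D+o(b)$, suitably translated, the fraction of atoms in each axial interval tends to that given by $n_*$. Moreover $\int\rho^2\ge w^{-2+o(1)}$.

**(d)** Whenever $D<0$ a ground state exists, even at $\mathcal I=3/2$.

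We begin with the *one-dimensional problem*. Let $p=\max n$. Then $\int n^2\le p$ and

$$
2p^{3/2}\le\tfrac32\int n^{1/2}|n'|\,dz\le\tfrac32\|n'\|.
$$

Together with the fact that $\phi(n)/n$ is nonincreasing, this gives

$$
G_\phi[n]<0\quad\Longrightarrow\quad p\le\tfrac34,\quad \|n'\|\le1,\quad \phi(p)<p,\quad \phi(1)<1. \tag{11}
$$

In particular $-1\le g\le0$, and changing $\phi$ changes $g$ by at most the largest change of $\phi$ on $[0,1]$.

Suppose $G_\phi[n]<0$, and put the maximum of $n$ at $z=0$. Set $\mu=p-\phi(p)>0$ and $W(s)=s[\mu-s+\phi(s)]$. By concavity $W>0$ on $(0,p)$, and $\mu$ determines $p$. Completing a square in the manner of Bogomol'nyi [11] yields

$$
G_\phi[n]=S(\mu)+\int\Big(n'+\operatorname{sgn}z\,\sqrt{W(n)}\Big)^2dz+\mu\Big(1-\int n\Big), \tag{12}
$$

$$
S(\mu)=4\int_0^p\sqrt W\,ds-\mu .
$$

Let $n_\mu$ be the profile without a plateau for which the square vanishes. Its norm is $\mathcal N(\mu)=2\int_0^p s\,W^{-1/2}ds$, so $dS/d\mu=\mathcal N-1$.

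For $\phi=\delta n$ with $0\le\delta<1$, put $k=\sqrt{1-\delta}$. Then $n_\mu=(\mu/k^2)\cos^2(kz/2)$ on $|z|\le\pi/k$, and $S=\pi\mu^2/2k^3-\mu$. The minimum of $S$ has $\mathcal N=1$, so

$$
n_*=\frac k\pi\cos^2\frac{kz}2\quad(|z|\le\pi/k),\qquad g=-\frac{k^3}{2\pi}. \tag{13}
$$

For $\delta\ge1$, (11) gives $g=0$. The special case $A[n]\ge-(\int n)^2/2\pi$ is equivalent to the known sharp Nash inequality on the line [12].

For $\phi=\kappa\sqrt n$ with $\kappa>0$, the variable $u=\sqrt{n_\mu}$ obeys the oscillator equation $4u'^2=\mu+\kappa u-u^2$. Therefore

$$
u=\frac\kappa2\Big(1-\frac{\cos(z/2)}{\cos\theta}\Big)\quad(|z|\le2\theta),\qquad
\mu=\frac{\kappa^2}4\tan^2\theta,\qquad \frac\pi2<\theta<\pi.
$$

The norm is

$$
\mathcal N=\frac{\kappa^2}2\int_{-\pi}^{\pi}\Big(1+\frac{\cos s}{|\cos\theta|}\Big)_+^2ds .
$$

It increases strictly with $\mu$, from $3\pi\kappa^2/2$ to infinity. Thus $S$ is strictly convex, with $S(0^+)>0$. If $\kappa^2\ge2/3\pi$, then $S>0$ everywhere and $g=0$. Otherwise $S$ is smallest where $\mathcal N=1$, that is, for

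$$
n_*=\frac{[\cos(z/2)-\cos\theta]^2}{2Z}\quad(|z|\le2\theta),\qquad \kappa=|\cos\theta|\sqrt{2/Z}, \tag{14}
$$

where $Z=\theta(1+2\cos^2\theta)-3\sin\theta\cos\theta$. By the same monotonicity, $\kappa$ increases with $\theta$. Evaluating $\min S=2\|n_*'\|^2-\mu$ gives

$$
\min S=\frac{3\theta(4\cos^4\theta+2\cos^2\theta-1)-5\sin\theta\cos\theta\,(4\cos^2\theta-1)}{12Z^2}, \tag{15}
$$

and $g=\min(0,\min S)$. Expression (15) increases strictly with $\kappa$, because $W$ does so at fixed $\mu$. It runs from $-1/2\pi$ to $5/36\pi$, so it has a single zero. This lies at

$$
\theta_c\approx2.1446,\qquad \kappa_c\approx0.3513 . \tag{16}
$$

These minimizers are stable. Suppose $G_\phi[n_j]\to g<0$, with the maxima at the origin. By (12), $\mu_j$ tends to the minimizer of $S$ and the integral of the square tends to zero. By (11), a subsequence converges locally uniformly and weakly in $H^1$. Its limit has the same height as $n_*$, solves $n'=-\operatorname{sgn}z\sqrt{W(n)}$, and has norm at most 1. It is therefore $n_*$, possibly with a plateau inserted at the top, and a plateau would make the norm exceed 1. Since $\int n_j\le1=\int n_*$, it follows that $n_j\to n_*$ in $L^1$.

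Returning to three dimensions, we separate the *short-distance part of the interaction*, which produces the logarithm $\Lambda$. Let $\tilde K_0=\int_0^1e^{-tk^2}dt$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to 1 for $k\le3$ and to 0 for $k\ge4$. For $k>2$ one has $\tilde K=k^2/(k^4-4k_y^2)$. Hence $M=(1-\chi)(\tilde K-\tilde K_0)$ is smooth and satisfies $0\le M\le C(1+k^2)^{-2}$, and its derivatives of order $j$ are $O(k^{-4-j})$. Write

$$
\Phi=\Phi_0+\langle k_z^2M\rangle+\iint R(\mathbf r-\mathbf r')\rho(\mathbf r)\rho(\mathbf r'),\qquad
\Phi_0=\langle(k_z^2-1)\tilde K_0\rangle, \tag{17}
$$

where $\tilde R=(k_z^2-1)\chi(\tilde K-\tilde K_0)-M$.

The kernel $R$ is bounded. Indeed, its first term is $K-K_0\in L^1+L^\infty$ convolved with a Schwartz function, and $M$ is integrable. For $r\ge1$, the inverse transforms of $(k_z^2-1)\tilde K_0$ and $k_z^2M$ decay faster than any power. So $R$ differs there from $V_{zz}\cos y/4\pi$ by a rapidly decreasing function, and (1) gives

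$$
|R|\le\frac C{1+r},\qquad |R|\le C\,\frac{1+X^2}{1+z^2}. \tag{18}
$$

The first two terms of (17) have bounded multipliers, so

$$
|\Phi|\le C\|\rho\|^2+C\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{1+|\mathbf r-\mathbf r'|}. \tag{19}
$$

Spreading the cloud along $z$, or in all directions if there is no trap, now shows that $D\le0$. In particular there is no ground state for $\mathcal I<\mathcal I_c$: a state with $H=0$ would acquire negative energy at any higher intensity.

The *lower bound* rests on assigning one-dimensional profiles to an arbitrary three-dimensional state. Let $\rho_t=e^{t\nabla^2/2}\rho$ and $n_t=e^{t\partial_z^2/2}n$ be Gaussian smoothings of the densities. Then

$$
\Phi_0=\int_0^1\big(\|\partial_z\rho_t\|^2-\|\rho_t\|^2\big)dt. \tag{20}
$$

Define

$$
\nu_t(z)=\Big(4\pi t\int\rho_t^2\,d^2X\Big)^{1/2}. \tag{21}
$$

The planar smoothing kernel has squared norm $1/4\pi t$, so Minkowski's inequality gives $0\le\nu_t\le n_t$. Thus $\int\nu_t\le1$. The Cauchy-Schwarz inequality gives $\nu_t'^2\le4\pi t\int(\partial_z\rho_t)^2d^2X$. The function $n\phi(n)$ is convex and increasing, so Jensen's inequality applies to (8). We obtain, for every $t$,

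$$
\|\partial_z\rho_t\|^2-\|\rho_t\|^2\ge\frac{A[\nu_t]}{4\pi t},\qquad
H_r\ge b\int\nu_t\,\phi(\nu_t)\,dz. \tag{22}
$$

No assumption about the symmetry or the cross-section of the state has been made.

For small $t$ two cruder estimates suffice. First, $A[\nu_t]/4\pi t\ge-\|\rho_t\|^2\ge-\|\rho\|^2$. Second, let $T=\|\nabla_\perp\psi\|^2$ and apply the planar Ladyzhenskaya inequality $\int u^4\le\int u^2\int|\nabla u|^2$ at each $z$. With Cauchy-Schwarz in $z$, this gives

$$
\int\nu_t\,dz\le\sqrt{4\pi t}\int\Big(\int\rho^2d^2X\Big)^{1/2}dz\le\sqrt{4\pi tT}.
$$

Hence also $A[\nu_t]/4\pi t\ge-T$. Since $M\ge0$, for any $0<\tau<1$ we have

$$
\Phi\ge\int_\tau^1\frac{A[\nu_t]}{4\pi t}\,dt-\tau\min(\|\rho\|^2,T)-\iint|R|\rho\rho. \tag{23}
$$

By (4), $\epsilon\|\rho\|^2\le H_r$ and $T\le H_r/h+2/\ell^2$. The minimum in (23) is therefore at most $2(H_r+2)/w^2$. Taking $\tau=w^2/6$ and using $A[\nu_t]\ge-1/2\pi$ gives

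$$
D\ge-\frac b{2\pi}-C. \tag{24}
$$

Next take $\tau=w^2/\Lambda$. Let an overbar denote the average over $\tau<t<1$ with weight $dt/t$, and set $b_1=(\mathcal I/2\pi)\ln(1/\tau)$. Then $b_1=b[1+O(\Lambda^{-1}\ln\Lambda)]$. For small $w$, (22) and (23) give

$$
H\ \ge\ \Big(1-\frac C\Lambda\Big)H_r+b_1\overline{A[\nu_t]}-C\ \ge\ b_1\overline{G_{\phi_1}[\nu_t]}-C. \tag{25}
$$

Either $g(\phi_1)=0$, or (11) gives $\phi_1(1)<1$. In both cases $g(\phi_1)\ge g(\phi)-2\Lambda^{-1/2}$. This proves the lower half of (a).

For the *upper bound* take $\psi=\sqrt\rho$ with

$$
\rho=\sum_i n_i(z)\,\sigma_i(\mathbf X),\qquad n=\sum_in_i .
$$

The finitely many $n_i\ge0$ are fixed and compactly supported, with $n_i\in H^2$ and $\sqrt{n_i}\in H^1$. The $\sigma_i$ are probability densities satisfying

$$
\int X^2\sigma_i\le Bw^2,\qquad \|\sigma_i\|^2\le B/w^2 \tag{26}
$$

for some $B\ge1$. The integrand of (20) equals $\sum_{ij}a_{ij}(t)s_{ij}(t)$, where

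$$
a_{ij}=\int(n_i'n_j'-n_in_j)\,dz+O(t),\qquad
s_{ij}=\iint\sigma_i(\mathbf X)\sigma_j(\mathbf X')\frac{e^{-|\mathbf X-\mathbf X'|^2/4t}}{4\pi t}.
$$

From (26),

$$
\frac{1-Bw^2/t}{4\pi t}\le s_{ij}\le\min\Big(\frac1{4\pi t},\frac B{w^2}\Big),
$$

so $\int_0^1s_{ij}\,dt=\Lambda/4\pi+O(1+\ln B)$.

The other terms are bounded. The axial kinetic energy is at most $\sum_i\|(\sqrt{n_i})'\|^2$. Plancherel's theorem in $z$ and the bound on $M$ give $\langle k_z^2M\rangle\le C\|\sum_i|n_i'|\,\|^2$. The kernel $R$ is bounded. Therefore

$$
H\le H_r+bA[n]+O(1+\ln B), \tag{27}
$$

with a constant that depends only on the $n_i$.

If $\Omega w<1$, then $\ell^2>h$ and $w^2=\epsilon+h$. Choose a single term, with $\sigma=e^{-X^2/w^2}/\pi w^2$ and the profile (13) at $k=1$. Then $B=1$ and $H_r\le C$, so $D\le-b/2\pi+C$. Together with (24) and $g(\phi)\ge-1/2\pi$, this settles (a) in this case.

If $\Omega w\ge1$, then $\ell\le w$. This is immediate when $\ell^2\le h$, and otherwise $\ell^2<\Omega^{-2}\le w^2$. It suffices to argue along subsequences. Since $D\le0$, we may assume $g(\phi)<0$, so that $\phi(1)<1$. The bounds on $f$ and concavity then give

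$$
0\le\phi(s+\eta)-\phi(s)\le\phi(\eta)\le C\sqrt\eta\qquad(0<\eta\le1).
$$

By equicontinuity we may assume that $\phi\to\phi_*$ uniformly on $[0,1]$. Only the case $g(\phi_*)<0$ needs proof.

Fix a near-minimizer $n\le3/4$ of $G_{\phi_*}$, with $\sqrt n$ smooth and compactly supported. We may take $\int n=1$, because multiplying a profile of negative energy by a factor larger than 1 lowers its energy. Fix $\eta<1/8$. Put $n_i=n\zeta_i^2$, where $\sum\zeta_i^2=1$ is a smooth partition of unity so fine that $n$ varies by less than $\eta$ on the support of each $\zeta_i$. Let $p_i$ be $\eta$ plus the maximum of $n$ on that support, and let $\sigma_i$ minimize the radial energy at line density $p_i$. Then

$$
h\|\nabla\sqrt{\sigma_i}\|^2+\Omega^2\!\int X^2\sigma_i+\epsilon p_i\|\sigma_i\|^2=\frac{2h}{\ell^2}+b\phi(p_i)\le\frac{2h}{\ell^2}+b .
$$

It follows that $\int X^2\sigma_i\le(2+b)w^2$ and $\|\sigma_i\|^2\le b/\epsilon\eta$. By Ladyzhenskaya's inequality, also $\|\sigma_i\|^2\le(2+b)/\min(h,\ell^2)$. Thus (26) holds with $B=Cb/\eta$.

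The radial energy is convex in the density, and $n\le p_i\le n+2\eta$ on the support of $\zeta_i$. Hence

$$
H_r\le b\sum_i\int n\zeta_i^2\,\phi(p_i)\,dz\le b\int n\phi(n)\,dz+Cb\sqrt\eta .
$$

Inserting this in (27) gives $\limsup D/b\le G_{\phi_*}[n]+C\sqrt\eta$. Letting $\eta\to0$ and optimizing over $n$ completes (a).

To prove (b), the *additive constant in (25) must be removed*. Testing $g(\phi_1)=0$ with the profile (13) at $k=1$ shows that $\phi(1)\ge1/2\pi$. The upper bounds on $f$ then imply $\ell^2\le C\epsilon/b$ and $\Omega^2\ge cb^2$. For small $w$ we therefore have $\ell\le1$ and $w^2\le2\epsilon$, so that $\tau\|\rho\|^2\le2H_r/\Lambda$.

Let $\mathcal H(z)\ge0$ be the integrand of (4) integrated over $\mathbf X$. Then $\int X^2\rho\,d^2X\le\mathcal H/\Omega^2+2\ell^2n$. The second bound in (18) gives

$$
\iint|R|\rho\rho\le C\iint\frac{n(z)n(z')}{1+(z-z')^2}\,dz\,dz'+\frac{CH_r}{\Omega^2}.
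$$

Split $n$ into its parts where $n\le1$ and where $n>1$. Young's inequality bounds the term involving only the first part, and $\int n=1$ bounds the others. The double integral on the right is then at most $\pi\int n\min(n,1)\,dz$. Concavity gives $\phi(n)\ge\phi(1)\min(n,1)$, so by (8) this is at most $CH_r/b$.

Every error term is now bounded by $CH_r/\Lambda$. Hence (25) holds without the additive constant, and $H\ge b_1g(\phi_1)=0$ for all states. This proves (b).

The *shape of the cloud* follows from near-equality in (25). Under the hypotheses of (c), the average of $G_{\phi_1}[\nu_t]$ is at most $g(\phi_*)+o(1)$, while each value is at least $g(\phi_*)-o(1)$. For fixed $0<\beta<1$, the range $\tau<t<\tau^\beta$ carries weight $1-\beta$. It therefore contains values of $t$ for which $G_{\phi_1}[\nu_t]\to g(\phi_*)$.

By (11) these $\nu_t$ form a minimizing sequence for $G_{\phi_*}$, so after translation $\nu_t\to n_*$ in $L^1$. Since $\nu_t\le n_t$ and $\int n_t=1$, also $n_t\to n_*$ in $L^1$. The smoothing length $\sqrt t$ tends to zero, so the integrals of $n$ over intervals converge to those of $n_*$. Finally,

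$$
\|\rho\|^2\ge\|\rho_t\|^2=\frac{\|\nu_t\|^2}{4\pi t}\ge\frac{\|n_*\|^2+o(1)}{4\pi\tau^\beta}.
$$

As $\beta<1$ is arbitrary, (c) follows.

*Existence* follows by concentration-compactness [13]. Equation (23) with $\tau=h/6$ shows that a minimizing sequence $\psi_j$ is bounded in $H^1$ and has bounded trap energy. Lions' lemma states that a sequence bounded in $H^1$, whose mass in unit balls tends uniformly to zero, tends to zero in $L^4$. By (19) this is incompatible with $D<0$. Some unit balls therefore retain a positive mass, and if $\Omega>0$ they stay at bounded distance from the axis. After translations that preserve $H$, a subsequence has a weak limit $\psi$ with $\|\psi\|^2=s>0$.

Put $\xi_j=\psi_j-\psi$. Local compactness gives $\bar\psi\xi_j\to0$ in $L^1\cap L^2$. Also $|\xi_j|^2\to0$ weakly in $L^2$ and against functions vanishing at infinity. By (17) and (18),

$$
H[\psi_j]=H[\psi]+H[\xi_j]+o(1).
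$$

Now $H$ is a nonnegative quadratic term plus a quartic term, so any function of squared norm $s\le1$ has $H\ge s^2D$. Hence $D\ge[s^2+(1-s)^2]D$. This forces $s=1$ and $H[\psi]=D$, proving (d).

For $\mathcal I>3/2$, by contrast, the usual dipolar instability [6,14] makes $D=-\infty$. Shrinking a profile by a factor $s$ gives an interaction energy $s^{-3}[\langle\epsilon+2\mathcal Ik_z^2/k^2\rangle+o(1)]$. This is negative for an elongated profile and overwhelms the kinetic energy.

We can now read off the behavior of the condensate. Consider first the *approach to collapse*, $\mathcal I\to3/2$ and $N\to\infty$, with $\Omega$ bounded. This covers a fixed trap frequency, a fixed initial Thomas-Fermi radius as in Ref. [6], and no trap at all. Then $\Omega w<1$ and $\phi\to0$. In physical units, the ground-state energy and the limiting axial density are

$$
\frac EN=-\frac{3\hbar^2q^2}{4\pi m}\,Naq\Big[\ln\frac1{\epsilon+h}+O(1)\Big],\qquad
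n_*=\frac2\lambda\cos^2\frac{\pi z}\lambda\quad(|z|\le\lambda/2). \tag{28}
$$

The mean density diverges, but the axial compression stops. The limiting cloud is a self-bound needle *exactly one wavelength long*, whatever the trap.

Next consider a *thin Thomas-Fermi cigar*, with $\Omega\to\infty$ and $h/\ell^2\ll\ln\Omega$. Take $\epsilon$ to be a fixed multiple of $(\ln\Omega^2)^2/\Omega^2$. Then $\epsilon/h\to\infty$, $\Lambda\simeq\ln\Omega^2$ and $\phi\to\kappa\sqrt n$. If $\kappa<\kappa_c$, the cloud is self-trapped by (a).

If $\kappa>\kappa_c$, suppose that $G_{\phi_1}[n]<0$ along a subsequence. By (11), eventually $p\ge\kappa^2/2$ and $\|n'\|\le1$, so $\int n^{3/2}$ is bounded away from zero. Since $g=0$ at $\kappa_c$,

$$
G_{\phi_1}[n]\ge(\kappa-\kappa_c)\int n^{3/2}dz-o(1)>0,
$$

a contradiction. Thus (b) excludes self-trapping. The threshold therefore satisfies

$$
\frac32-\mathcal I_c\simeq\frac{243\,\kappa_c^2}{128}\,Naq\,(ql_r)^4\,\ln^2\!\big[4\pi Naq\,(ql_r)^4\big], \tag{29}
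$$

where $\simeq$ means that the ratio tends to 1. The coefficient is approximately $0.234$.

Let $\upsilon=(3/2-\mathcal I)/(3/2-\mathcal I_c)$ be held fixed in $[0,1)$. The limiting profile is (14), and its length $L$ is given parametrically by

$$
L=\frac{2\theta}\pi\lambda,\qquad \upsilon=\frac{2\cos^2\theta}{\kappa_c^2\,Z(\theta)},\qquad \frac\pi2\le\theta<\theta_c . \tag{30}
$$

The endpoint $\upsilon=0$ is included because $\phi=0$ there. Self-trapping sets in *abruptly*, at $L=2\theta_c\lambda/\pi\approx1.365\lambda$, and $L$ then decreases monotonically to $\lambda$.

Finally, consider a *quasi-one-dimensional cigar*, with $\ell\to0$ and $h/\ell^2\gg\ln(1/\ell)$. Take $\epsilon$ to be a fixed multiple of $\ell^2\ln\ell^{-2}$. Then $\epsilon/h\to0$, $\Lambda\simeq\ln\ell^{-2}$ and $\phi\to\delta n$. Statement (a) gives self-trapping for $\delta<1$, while (11) and (b) exclude it for $\delta>1$. The limiting profile is (13) with $\delta=\upsilon$, and

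$$
\frac32-\mathcal I_c\simeq\frac94(ql_r)^2\ln\frac1{(ql_r)^2},\qquad
L=\lambda\sqrt{\frac{3/2-\mathcal I_c}{\mathcal I-\mathcal I_c}} . \tag{31}
$$

Here the onset is *continuous*, with a diverging length. The threshold agrees with the criterion of Ref. [6] that the $k_z=0$ component of the axial interaction change sign, which is thereby justified in this regime. Statements (a) and (b) also hold throughout the crossover between the two regimes, although we have no closed form for $g(\phi)$ there.

A weak axial trap leaves these profiles unchanged. It adds $\Omega_z^2\int z^2\rho\ge0$ to $H$, with $\Omega_z=\Omega\,\omega_z/\omega_r$. Our trial states have fixed axial support. So if $\Omega_z^2=o(\Lambda)$, the trapped ground states satisfy $H=D+o(b)$ and (c) applies to them.

The Gaussian ansatz does not become exact in the thin Thomas-Fermi limit. For axial width $s$ it has $\int n^2=(2\pi s^2)^{-1/2}$ and $A=(s^{-2}-1)\int n^2$. Its optimal radial energy is $(3\sqrt2/4)\,b\kappa\,(\int n^2)^{1/2}$. To leading order it binds only for $\kappa<(8\sqrt2/15)(10\pi)^{-1/4}\approx0.319$. It thus underestimates the self-trapping window $3/2-\mathcal I_c$ by about 18%.

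The formulas (28)–(31) are asymptotic, and the large parameter is a logarithm. They should not be read as accurate numbers for the moderately thin clouds, of radius $\lambda/4\pi$, used in Ref. [6]. They are also statements about the mean-field energy (3). Heating, multiple light scattering and corrections to the Born treatment of collisions [4] lie outside that model and will limit how closely collapse can be approached.

In summary, the compression of a thin condensate by laser-induced dipole-dipole forces can be solved exactly within Gross-Pitaevskii theory. The self-trapping transition is abrupt for a Thomas-Fermi cigar and continuous for a quasi-one-dimensional one. In both cases the compression ends in the same $\cos^2$ profile. Its length is fixed by the laser wavelength alone, which makes it a direct signature of retardation.

---

[1] S. Inouye *et al.*, Nature **392**, 151 (1998).

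[2] D. O'Dell, S. Giovanazzi, G. Kurizki and V. M. Akulin, Phys. Rev. Lett. **84**, 5687 (2000).

[3] S. Giovanazzi, D. O'Dell and G. Kurizki, Phys. Rev. Lett. **88**, 130402 (2002).

[4] D. H. J. O'Dell, S. Giovanazzi and G. Kurizki, Phys. Rev. Lett. **90**, 110402 (2003).

[5] M. Maiwöger *et al.*, Phys. Rev. X **12**, 031018 (2022).

[6] S. Giovanazzi, D. O'Dell and G. Kurizki, J. Phys. B **34**, 4757 (2001); arXiv:cond-mat/0108385.

[7] S. D. Graham and J. M. McGuirk, arXiv:1610.05477.

[8] N. G. Parker and D. H. J. O'Dell, arXiv:0807.5110; Y. Cai, M. Rosenkranz, Z. Lei and W. Bao, arXiv:1006.4950; W. Bao, L. Le Treust and F. Méhats, arXiv:1501.02177.

[9] T. Thirunamachandran, Mol. Phys. **40**, 393 (1980).

[10] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); Commun. Math. Phys. **224**, 17 (2001).

[11] E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).

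[12] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941); E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213.

[13] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

[14] K. Góral, K. Rzążewski and T. Pfau, Phys. Rev. A **61**, 051601(R) (2000).
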